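\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\rd}{{\rm d}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bM}{{\mathbb M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cG}{{\cal G}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\fS}{{\mathfrak S}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lmax}{\lambda_{\max}}
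\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\supp}{supp}


\begin{document}

\title{Strong convergence of tensor GUE models\\ in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ quantum systems of dimension $N$, coupled by independent GUE
matrices $W_e$ that act on at most $k$ systems each. For a fixed interaction
pattern, operator norms are known to converge, as $N\to\infty$, to those of a
graph independent semicircular family. We study this limit when $n$ grows.
For the Hamiltonian $H=\sum_e c_eW_e$, let $\kappa$ be the ratio of the largest
to the average variance per site. We prove that the ground state energy is
asymptotic to its value at $N=\infty$ whenever $\kappa=o(N)$. In particular, the
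convergence is uniform over regular interaction hypergraphs of any size and any
degree. For $k\ge2$, it is uniform over all Hamiltonians on $n$ sites if and only
if $n=o(N)$. For general polynomials we prove that the norm per site converges
uniformly in $n$.

The proof expands the Wiener chaos into diagrams that carry one permutation for
each site. Their Gram matrix factorizes over the sites. This gives an isometry
that intertwines $W_e$ with its limit, up to an error that depends only on the
number of vertices at the sites of $e$, and not on the order of the diagram.
\end{abstract}

\section{Introduction}

Wigner \cite{W} proposed to model a complicated quantum Hamiltonian by a large
random matrix. Such a matrix couples all degrees of freedom to each other at once.
The Hamiltonians of statistical mechanics are different: they are sums of many
terms, and each term involves only a few particles or spins. A natural way to
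combine the two pictures is to keep the local structure and to choose every local
term at random.

When several independent random matrices act on the same space, their large
dimension limit is well understood. Voiculescu \cite{V} showed in 1991 that the
normalized traces of polynomials in independent GUE matrices are described by free
semicircular variables. Traces do not detect a small number of outlying
eigenvalues, so they do not determine the ground state energy. The convergence of
operator norms, now called {\it strong convergence}, was proved by Haagerup and
Thorbj{\o}rnsen \cite{HT} in 2005.

The local version of this model acts on $(\bC^N)^{\otimes n}$. Its Hamiltonian is
\be\label{H}
   H=\sum_{e}c_eW_e\;,
\ee
where the $c_e$ are real numbers and the $W_e$ are independent GUE matrices, each
acting on a few of the $n$ tensor factors. Morampudi and Laumann \cite{ML}
developed the large $N$ diagrammatics of such systems, and related chains have been
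used to study energy transport \cite{PKPIR}. In the limit $N\to\infty$, terms with
disjoint supports commute and overlapping terms become free \cite{ML,CC}. This
mixture of classical and free independence is known as graph independence, or
$\varepsilon$-freeness \cite{Ml,SW}.

Strong convergence for these {\it tensor GUE models} is more recent. Belinschi and
Capitaine \cite{BC} proved it for two families acting on two different factors.
Magee and Thomas \cite{MT} posed the problem for overlapping supports in their work
on right-angled Artin groups. Collins and Yuan \cite{CY} treated the case where
every support contains more than half of the factors. They allow the number of
factors to grow, but any two of their terms overlap and the limit is free. Chen,
Garza-Vargas and van Handel \cite[Theorem 9.8]{CGV} then proved strong convergence
for every {\it fixed} interaction pattern. Norm bounds for the limiting operators
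were obtained in \cite{CMi,OTY}.

There are also non-asymptotic bounds for general Gaussian matrices, due to Bandeira,
Boedihardjo and van Handel \cite{BBH} and recently sharpened by Bandeira, Kunisky,
Nizi\'c-Nikolac, Pesenti and Wang \cite{BKNPW}. They identify the leading constant
when the matrix is close to a free model. This is not the case for an extended
system, in which most pairs of terms commute.

For local interactions, therefore, the existing strong convergence theorems send
$N\to\infty$ at fixed $n$. In statistical mechanics the limits come in the opposite
order. For finite range interactions on $\bZ^d$ one can exchange them by cutting the
system into blocks and applying \cite{CGV} to each block. This argument is not
available on an expander or in a mean field model, where most of the interaction may
run between the blocks.

In this paper we show that no such geometric assumption is needed. The large $N$
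limit of the ground state energy is uniform over all interaction patterns, provided
that the variance at every site is much less than $N$ times the average. We also
show that this condition cannot be weakened to a small constant times $N$.

\section{Statement of the main results}

\subsection{Notations}

Let $\Lambda$ be a set of $n$ {\bf sites} and let $\cE$ be a finite set of
{\bf interactions}. Each $e\in\cE$ has a nonempty support in $\Lambda$ with at most
$k$ elements, which we also denote by $e$. Different interactions may have the same
support. We call $(\Lambda,\cE)$ a {\bf pattern}. No bound is assumed on the number
of interactions that contain a given site.

The site $x$ carries the space $\bC^{N_x}$. In the main theorems $N_x=N\ge2$ for all
$x$, but in the proofs we shall also need unequal dimensions $N_x\ge N$. We put
$N_e:=\prod_{x\in e}N_x$. The algebra of matrices on $\bigotimes_x\bC^{N_x}$ is denoted
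by $\Mat$, the algebra of $D\times D$ matrices by $\Mat_D$, and $\tr$ is always the
normalized trace. The $W_e$ are independent GUE matrices on
$\bigotimes_{x\in e}\bC^{N_x}$, with
$$
   \bE\,(W_e)_{ab}(W_e)_{cd}=N_e^{-1}\delta_{ad}\delta_{bc}\;,
$$
and they act as the identity on the other factors.

Let $\bM$ be the monoid generated by $\cE$ with the relations $ef=fe$ for disjoint $e$
and $f$. Its elements are called {\bf heaps}. On $\cF:=\ell^2(\bM)$ we define
\be\label{s}
   l_e\delta_w:=\delta_{ew},\qquad s_e:=l_e+l_e^*,\qquad
   \tau(Y):=\la\delta_1,Y\delta_1\ra\;,
\ee
where $1$ is the empty heap. This is the standard realization of a graph independent
semicircular family, and $\tau$ is a faithful trace on the $C^*$-algebra generated by
the $s_e$. The limit of \eqref{H} is
$$
   H_\infty:=\sum_e c_es_e\;.
$$
We assume that $H\neq0$, and we define the variance at a site and the
{\bf inhomogeneity} of $H$ by
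\be\label{kappa}
   v_x^2:=\sum_{e\ni x}c_e^2,\qquad
   \kappa:=\frac{\max_xv_x^2}{n^{-1}\sum_xv_x^2}\;.
\ee
Clearly $1\le\kappa\le n$.

\subsection{Main Theorems}

\begin{theorem}[Ground state energy]\label{main}
Suppose that $\rho:=\kappa/N\le1/2$. Then
\be\label{eq:main}
   -C\rho^{1/3}\log\frac1\rho\;\le\;\frac{\bE\|H\|}{\|H_\infty\|}-1
   \;\le\;C\rho^{1/2}\log^2\frac1\rho\;,
\ee
and $\Var\|H\|\le CN^{-1}\|H_\infty\|^2$. The constant $C$ depends only on $k$. The
same bounds hold with $\lmax(H)$ or $-\lambda_{\min}(H)$ in place of $\|H\|$.
\end{theorem}

The condition $\kappa=o(N)$ is optimal.

\begin{theorem}[The threshold]\label{thm:star}
Let $\Lambda=\{0,1,\ldots,r\}$ and $H=r^{-1/2}\sum_{x=1}^rW_{\{0,x\}}$, so that
$\|H_\infty\|=2$ and $\kappa=(r+1)/2$. If $r=r(N)\ge\gamma N$ with a fixed
$0<\gamma\le1$, then
$$
   \liminf_{N\to\infty}\bE\|H\|\ge2+c\gamma^2
$$
with a universal $c>0$. Consequently, for fixed $k\ge2$ and $n=n(N)$, the ratio
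$\bE\|H\|/\|H_\infty\|$ tends to one uniformly over all Hamiltonians \eqref{H} on $n$
sites if and only if $n/N\to0$.
\end{theorem}

Next we consider a general noncommutative polynomial of degree at most $q$,
$$
   P(z)=\sum_\mu b_\mu\otimes z_{e_1}\cdots z_{e_j},\qquad
   \mu=(e_1,\ldots,e_j),\quad 0\le j\le q,\quad b_\mu\in\Mat_D\;.
$$
We set $\supp\mu:=e_1\cup\ldots\cup e_j$ and measure $P$ by its strength per site,
$$
   J:=\frac{\|b_\emptyset\|}{n}+\max_x\sum_{\mu\,:\,x\in\supp\mu}\|b_\mu\|\;.
$$
Then $\sum_\mu\|b_\mu\|\le Jn$, and $Jn$ is the natural scale of an extensive
observable.

\begin{theorem}[Strong convergence per site]\label{thm:poly}
Suppose that
$$
   \delta:=\frac{\log(2DN^n)}{nN}\le1\;.
$$
Then
\be\label{eq:poly}
   -C\delta^{1/3}\;\le\;\frac{\bE\|P(W)\|-\|P(s)\|}{Jn}\;\le\;C\delta^{1/2}\;,
\ee
and $\bE\,\big|\,\|P(W)\|-\|P(s)\|\,\big|\le CJn\delta^{1/3}$. The constant $C$ depends
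only on $k$ and $q$.
\end{theorem}

\begin{corollary}\label{cor:haar}
Let $U_e$ be independent Haar unitaries on the supports $e$. Let $u_e$ be the
generators of the right-angled Artin group
$\la\cE\,|\,ef=fe\mbox{ for disjoint }e,f\ra$ in its regular representation. For fixed
$k$ and $q$,
$$
   \lim_{N\to\infty}\;\sup\;\frac1n\,\bE\,\big|\,\|P(U,U^*)\|-\|P(u,u^*)\|\,\big|=0\;,
$$
where the supremum is over all patterns, of any size, and over all $*$-polynomials of
degree at most $q$ with scalar coefficients and $J\le1$.
\end{corollary}

{\it Remark 1.} On a regular hypergraph with equal couplings we have $\kappa=1$. The
relative error in \eqref{eq:main} is then $O(N^{-1/3}\log N)$, whatever the size and the
degree may be. This covers periodic lattices, regular expanders and the mean field
$k$-body spin glass. For all of them the thermodynamic limit can be taken before, after
or together with the limit $N\to\infty$.

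\smallskip

{\it Remark 2.} For a fixed pattern, Theorem \ref{thm:poly} gives the strong convergence
theorem of \cite{CGV}, with a rate and with coefficients of dimension $D=e^{o(N)}$. Our
proof does not use that theorem. If $D\le N^n$, then $\delta\le3N^{-1}\log N$ for every
$n$.

\smallskip

{\it Remark 3.} We do not claim that the exponents $1/3$ and $1/2$ are optimal. We also
do not compute $\|H_\infty\|$, which is the norm of a deterministic weighted adjacency
operator on the set of heaps.

\subsection{Strategy of the proof}

The matrix $H$ has dimension $N^n$, so a direct use of the moment method requires
$\bE\tr H^{2p}$ with $p\gg n\log N$. There are factorially many Wick pairings, and a
handle costs only a factor $N^{-2}$. If $n\gg N$, the planar pairings need not dominate.
We must show that the others change the moment by no more than a factor $e^{o(p)}$.

We regard multiplication by $W_e$ as a sum of a creation and an annihilation operator on
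the Wiener chaos. Restricting such operators to chaos of low order is the method of
\cite{BKNPW}, and Cuntz--Toeplitz relations were used to prove strong convergence in
\cite{MT,Sh}. In our problem the order is at least proportional to the volume, so we
need an estimate that is local.

We span the relevant part of the chaos by diagrams with one permutation at each site. The
scalar product of two diagrams is $\prod_xN^{-|\pi_x|}$, where $\pi_x$ is their relative
permutation at $x$ and $|\pi_x|$ is its distance from the identity, which is the ladder
pairing. A gain for each unit of distance from the ladder is also what controls the
factorial number of Feynman graphs in \cite{ESY}. Here the sum over permutations can be
performed exactly, one site at a time, by an identity of Jucys \cite{Ju}. That identity
is familiar from unitary integrals and from the approximate orthogonality of permutation
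operators \cite{MN,Har}.

The Gram matrix of the diagrams is far from the identity and is in general singular.
Nevertheless, inserting a vertex of type $e$ changes it only by an explicit factor at the
sites of $e$. Its square root therefore defines an isometry $V$ with
$$
   W_e-V^*s_eV=O\Big(\frac1N\sum_{x\in e}(\nu_x+1)\Big)\;,
$$
where $\nu_x$ is the number of vertices at the site $x$. The isometry plays a role similar
to that of the path recording construction of Ma and Huang \cite{MH} for Haar unitaries.
In a homogeneous system the average of $\nu_x$ is at most $kp/n$, and this can be much
smaller than $N$ even when $p\gg n\log N$.

\medskip

Section \ref{sec:prep} collects the Gaussian estimates and two bounds on the limiting
operators. In Section \ref{sec:gra} we introduce the diagrams and prove the key estimate,
Theorem \ref{thm:V}. Theorems \ref{main}, \ref{thm:poly} and \ref{thm:star} are proved in
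Sections \ref{sec:main}, \ref{sec:poly} and \ref{sec:star}, respectively. The letters $C$
and $c$ stand for positive constants that depend at most on $k$ and $q$; they may change
between occurrences.

\section{Preparations}\label{sec:prep}

\subsection{Gaussian estimates}

We use the following standard facts; see \cite{AGZ,Ja}. If $\{E_\alpha\}$ is a basis of
Hermitian matrices on the support $e$, orthonormal for the unnormalized trace, then
\be\label{coord}
   W_e=N_e^{-1/2}\sum_\alpha\xi_{e,\alpha}E_\alpha
\ee
with independent real standard Gaussians $\xi_{e,\alpha}$. The map
$Y\mapsto N_e^{-1}\sum_\alpha E_\alpha YE_\alpha$ is the normalized partial trace over $e$,
so it is a unital contraction. The map $\xi_e\mapsto W_e$ is $N^{-1/2}$-Lipschitz in the
operator norm, and $\bP(\|W_e\|>3+t)\le Ce^{-cN(1+t)^2}$ for $t\ge0$.

If $F(\xi)$ has Lipschitz constant $A$, then
\be\label{conc}
   \|F-\bE F\|_{L^r}\le CA\sqrt r,\qquad r\ge1\;.
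\ee
If the entries of a random matrix $\psi$ are polynomials in $\xi$ of degree at most
$K\ge1$, then hypercontractivity, applied to each entry, gives
\be\label{hyper}
   \|\tr\psi^*\psi\|_{L^{1+1/K}}\le(1+2/K)^K\,\bE\tr\psi^*\psi\le8\,\bE\tr\psi^*\psi\;.
\ee

Finally, Wick's theorem factorizes over the sites and yields
\be\label{wick}
   \bE\tr W_{e_1}\cdots W_{e_j}=\sum_\pi\prod_xN_x^{-2g_x(\pi)}\;.
\ee
The sum is over the pairings of $\{1,\ldots,j\}$ that join equal interactions. The integer
$g_x(\pi)\ge0$ is the genus of the pairing induced on $\{i:x\in e_i\}$, and it vanishes
exactly when that pairing has no crossing. The number of $\pi$ with all $g_x(\pi)=0$ is
$\tau(s_{e_1}\cdots s_{e_j})$; see \cite{ML,CC}.

\subsection{The limiting operators}

For a heap $w$, let $\nu_x(w)$ be the number of its letters that contain $x$, and let
$\nu(w):=(\nu_x(w))_x$. The monoid $\bM$ is cancellative \cite{CF}. The factorizations
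$w=uv$ correspond to the sets of letters of $w$ that contain, with each letter, all
overlapping letters to its left. Since the letters containing $x$ are linearly ordered,
\be\label{prefix}
   \mbox{\it a left factor $u$ of $w$ is determined by $w$ and $\nu(u)$.}
\ee
Write $l_u:=l_{e_1}\cdots l_{e_j}$ for $u=e_1\cdots e_j$. By \eqref{prefix}, the isometries
$l_u$ with a given value of $\nu(u)$ have orthogonal ranges.

A polynomial in the $s_e$ with coefficients in $\Mat_D$ acts by left multiplication on
$\Mat_D\otimes\cF$, where $\Mat_D$ has the scalar product $\tr A^*B$. We put
$\Omega:=1_D\otimes\delta_1$. The next lemma is an inequality of Haagerup type
\cite{Haa,CKL}. We include the proof because we need its dependence on $n$, and its
independence of $|\cE|$.

\begin{lemma}\label{lemma:haa}
If $Y$ is such a polynomial of degree at most $K$, then
\be\label{haa}
   \|Y\|\le\sqrt D\;\Xi_K\,\|Y\Omega\|,\qquad\mbox{where}\quad
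   \Xi_K:=\binom{kK+2n}{2n}\le\Big(2+\frac Kn\Big)^{Cn}\;.
\ee
\end{lemma}

{\it Proof.} Let $\bar v$ denote the heap $v$ read backwards, and define
$$
   \cW(w):=\sum_{w=uv}l_u\,l_{\bar v}^*\;.
$$
Then $\cW(w)\delta_1=\delta_w$. We claim that
\be\label{rec}
   s_e\cW(w)=\cW(ew)+\cW(e^{-1}w)\;,
\ee
where the last term is absent unless $e$ is a left factor of $w$. The product $l_e\cW(w)$
gives the factorizations of $ew$ in which the initial letter $e$ belongs to the left
factor. Furthermore, $l_e^*l_u$ equals $l_{e^{-1}u}$ if $e$ is a left factor of $u$, it
equals $l_ul_e^*$ if all letters of $u$ are disjoint from $e$, and it vanishes otherwise.
The terms of the first kind sum to $\cW(e^{-1}w)$. Those of the second kind give the
factorizations of $ew$ in which the initial letter belongs to the right factor. This proves
\eqref{rec}.

It follows that $Y=\sum_wy(w)\otimes\cW(w)$, where $w$ runs over the heaps with at most $K$
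letters and $\sum_w\tr y(w)^*y(w)=\|Y\Omega\|^2$. We split $Y$ into the pieces
$$
   Y_{\alpha\beta}:=\sum_{\nu(u)=\alpha,\;\nu(v)=\beta}y(uv)\otimes l_u\,l_{\bar v}^*\;.
$$
Since $\sum_x(\alpha_x+\beta_x)\le kK$, there are at most $\Xi_K$ pieces. By the
orthogonality of the ranges, $\|Y_{\alpha\beta}\|$ is at most the norm of the block matrix
$(y(uv))_{u,v}$. Each $y(w)$ occurs at most once in this matrix by \eqref{prefix}, so its
Hilbert--Schmidt norm is at most $\sqrt D\,\|Y\Omega\|$. $\;\;\Box$

\begin{lemma}\label{lemma:low}
If $\max_xv_x=1$, then $\|H_\infty\|\ge(2k)^{-1/2}\sum_ec_e^2\ge c\,n/\kappa$.
\end{lemma}

{\it Proof.} Let $t:=(2k)^{-1/2}$. Every set $A$ of pairwise disjoint interactions is a
heap. We take the trial vector $\phi$ with $\phi(A):=\prod_{e\in A}tc_e$ on these heaps and
$\phi=0$ elsewhere. Let $A$ be random with law $\phi(A)^2/\|\phi\|^2$. Then
$\la\phi,H_\infty\phi\ra/\|\phi\|^2=2t^{-1}\bE|A|$, and
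$$
   \bP(e\in A)=t^2c_e^2\;\bP(\mbox{no element of $A$ meets $e$})\;.
$$
In particular $\bP(f\in A)\le t^2c_f^2$ for all $f$, so the last probability is at least
$1-kt^2=1/2$. Hence $2t^{-1}\bE|A|\ge t\sum_ec_e^2$. Finally
$k\sum_ec_e^2\ge\sum_xv_x^2=n/\kappa$. $\;\;\Box$

\section{Graphical representation}\label{sec:gra}

In this section the dimensions $N_x\ge N$ are arbitrary.

\subsection{Diagrams and their values}

Let $\cH$ be the Hilbert space of square integrable $\Mat$-valued functions of $\xi$, with
$\la\psi,\psi'\ra:=\bE\tr\psi^*\psi'$. Let $\fh$ be the complex span of the entries of all
the $W_e$. The variables $N_e^{1/2}(W_e)_{ab}$ form an orthonormal basis of $\fh$. The
Wiener--It\^o decomposition \cite{Ja} identifies $\cH$ with the direct sum, over $m\ge0$,
of the symmetric parts of $\Mat\otimes\fh^{\otimes m}$. We write $\Sym$ for the average over
the symmetric group. Left multiplication by $W_e$ becomes
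\be\label{a}
   W_e=a_e+a_e^*,\qquad a_e=\sqrt{m+1}\;\Sym R_e\quad\mbox{in order $m$}\;,
\ee
where
$$
   R_e(M\otimes\eta):=\sum_{a,b}|a\ra\la b|M\otimes\eta\otimes(W_e)_{ab}
$$
and $|a\ra\la b|$ acts on the sites of $e$. Let $m_e$ be the operator that counts the
tensor factors belonging to $W_e$, and put
\be\label{number}
   \nu_x:=\sum_{e\ni x}m_e,\qquad\cN:=\sum_em_e,\qquad\mbox{so that}\quad
   \sum_x\nu_x\le k\cN\;.
\ee
A joint eigenspace of all the $m_e$ will be called a {\bf sector}.

A {\bf diagram} $G$ of order $m$ has a root $0$ and vertices $1,\ldots,m$. It consists of a
type $e_i\in\cE$ for each vertex and, for each site $x$, a permutation $\sigma_x$ of the set
$$
   S_x:=\{0\}\cup\{i\;:\;x\in e_i\}\;.
$$
The {\bf value} of $G$ is
\be\label{value}
   T_G:=\sum|b_0\ra\la a_0|\otimes(W_{e_1})_{a_1b_1}\otimes\ldots\otimes(W_{e_m})_{a_mb_m}
   \;\in\;\Mat\otimes\fh^{\otimes m}\;.
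\ee
The multi-indices $a_i,b_i$ have one component for each $x$ with $i\in S_x$, and the sum is
restricted by $b_{i,x}=a_{\sigma_x(i),x}$. For example, if every $\sigma_x$ is the
increasing cycle, then the indices are contracted as in the product
$W_{e_1}\cdots W_{e_m}$. Cycles that avoid the root give partial traces. The value of the
diagram of order zero is the identity matrix.

The terms in \eqref{value} are orthogonal and have squared norm $\prod_xN_x^{-|S_x|}$.
Diagrams with different sequences of types have orthogonal values. If the types agree, the
common terms of $T_G$ and $T_{G'}$ are those for which $a_{\cdot,x}$ is constant on the
cycles of $\sigma_x'\sigma_x^{-1}$, for every $x$. Hence
\be\label{gram}
   \la T_G,T_{G'}\ra=\prod_xN_x^{-|\sigma_x'\sigma_x^{-1}|}\;,
\ee
where the {\bf degree} $|\pi|$ of a permutation is the number of points minus the number of
cycles.

Let $\cD_m$ be the $\ell^2$ space over the diagrams of order $m$. Define $T$ on $\cD_m$ by
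$T\delta_G:=T_G$, and let $\Gamma:=T^*T$. For a fixed sequence of types, the corresponding
block of $\cD_m$ is $\bigotimes_x\ell^2(\fS(S_x))$, where $\fS(S)$ is the group of
permutations of $S$. On this block \eqref{gram} reads
\be\label{Gamma}
   \Gamma=\bigotimes_x\Gamma_x,\qquad\Gamma_x:=\sum_{\pi\in\fS(S_x)}N_x^{-|\pi|}\,\pi\;,
\ee
with $\pi$ acting by left multiplication. Each $\Gamma_x$ is itself a Gram matrix, so
$\Gamma_x\ge0$.

The symmetric group of $\{1,\ldots,m\}$ acts on $\cD_m$ by relabelling the vertices, and $T$
intertwines this action with the permutation of tensor factors. Let $\cK_m\subset\cD_m$ be
the subspace of invariant vectors, and set
$$
   \cK:=\bigoplus_m\cK_m,\qquad\cV:=\bigoplus_mT\cK_m\subset\cH\;.
$$
On $\cK$ we let $m_e$ count the vertices of type $e$, and we define $\nu_x$, $\cN$ and the
sectors as before.

\subsection{Inserting a vertex}

Given $G$ of order $m$, let $eG$ be the diagram with one more vertex $*=m+1$, of type $e$, in
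which $\sigma_x$ is replaced by $\sigma_x\circ(0\;*)$ for every $x\in e$. Here $\sigma_x$ is
first extended so that it fixes $*$. Thus the new vertex comes immediately after the root at
each of its sites. Let $I_e\delta_G:=\delta_{eG}$. From \eqref{value} we obtain
$R_eT=TI_e$. Therefore the operator
\be\label{l}
   l_e:=\sqrt{m+1}\;\Sym I_e\;:\;\cK_m\to\cK_{m+1}\qquad\mbox{satisfies}\qquad a_eT=Tl_e\;.
\ee
The following lemma justifies the use of the same letter as in \eqref{s}. We shall also
write $s_e=l_e+l_e^*$ on $\cK$.

\begin{lemma}\label{lemma:copies}
There is a set $\cG_0$ such that $\cK\cong\cF\otimes\ell^2(\cG_0)$, and the operator
\eqref{l} becomes $l_e\otimes1$. The diagram of order zero generates one of the copies of
$\cF$.
\end{lemma}

{\it Proof.} The normalized indicator functions of the orbits, that is, of the isomorphism
classes of diagrams, form an orthonormal basis of $\cK$. Every automorphism of $eG$ fixes the
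vertex $*$, since $*$ is the image of the root. So $eG$ and $G$ have the same automorphisms,
and the orbit of $eG$ is $m+1$ times as large as that of $G$. It follows that \eqref{l} maps
the basis vector of $G$ to the basis vector of $eG$.

Call a vertex $i$ {\it exposed} if $\sigma_x(0)=i$ for all $x\in e_i$. An exposed vertex can
be removed by inverting the insertion. Two distinct exposed vertices have disjoint supports,
so either one stays exposed when the other is removed, and the two removals commute. By
induction on the order, all maximal sequences of removals lead to the same diagram, and they
differ only by exchanges of consecutive vertices with disjoint supports. Hence every class has
the form $wG_0$ for a unique $w\in\bM$ and a unique class $G_0$ without exposed vertices. We
take for $\cG_0$ the set of these classes. $\;\;\Box$

\medskip

In particular, a polynomial in the $s_e$ has the same spectrum on $\cK$ as on $\cF$. We
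identify $\cF$ with the copy generated by the diagram of order zero.

\begin{lemma}\label{lemma:inv}
The operators $a_e$ and $a_e^*$ preserve the vectors of finite order in $\cV$. The unitaries
$e^{itW_e}$ preserve $\cV$.
\end{lemma}

{\it Proof.} For $a_e$ this is \eqref{l}. In order $m$ we have $a_e^*=\sqrt m\,R_e^*$, and
$$
   R_e^*\big(M\otimes\eta\otimes(W_f)_{ab}\big)=\delta_{ef}N_e^{-1}|b\ra\la a|M\otimes\eta\;.
$$
When it is applied to $T_G$ with $e_m=e$, this map identifies $a_{m,x}$ with $b_{0,x}$ and
makes $b_{m,x}$ the new row index, for each $x\in e$. The remaining $b$-indices are again
matched with the remaining $a$-indices, and a closed loop gives a factor $N_x$. Thus
$R_e^*T_G$ is a multiple of the value of a diagram. A symmetric vector in $T\cD_{m-1}$ belongs
to $T\cK_{m-1}$, so the claim for $a_e^*$ follows. The last statement holds because the
exponential series converges in $\cH$ on vectors of finite order. $\;\;\Box$

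\subsection{The comparison isometry}

Since $\|T\phi\|=\|\Gamma^{1/2}\phi\|$, and $\Gamma$ commutes with relabelling, the formula
\be\label{V}
   VT\phi:=\Gamma^{1/2}\phi,\qquad\phi\in\cK_m\;,
\ee
defines an isometry $V:\cV\to\cK$. It preserves the sectors, and its range in order $m$ is
$\cK_m\cap\Ran\Gamma$. We set
$$
   \Delta_e:=Va_e-l_eV\;.
$$

\begin{theorem}[Local comparison]\label{thm:V}
(i) On a sector of $\cV$ with occupation numbers $m_e$ and $\nu_x$,
\be\label{key}
   \|\Delta_e\|\le\sqrt{m_e+1}\;\sum_{x\in e}\frac{\sqrt{\nu_x+1}}{N_x}\;.
\ee
(ii) The range of $V$ is invariant under $l_e^*$.

\noindent
(iii) The range of $V$ contains every sector of $\cK$ in which $\nu_x<N_x$ for all $x$.
\end{theorem}

{\it Proof.} Fix a sequence of types. On its block, $I_e$ is the tensor product over $x\in e$
of the isometries
$$
   I_x:\ell^2(\fS(S_x))\to\ell^2(\fS(S_x\cup\{*\})),\qquad
   I_x\delta_\sigma:=\delta_{\sigma\circ(0\;*)}\;,
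$$
and it is the identity at the other sites. The element $\Gamma_x$ of the group algebra acts on
both spaces as a nonnegative operator, and $I_x\Gamma_x=\Gamma_xI_x$. Let $\Gamma_x^+$ be the
element \eqref{Gamma} for the set $S_x\cup\{*\}$. A permutation of this set either fixes $*$,
or has the form $(j\;*)\pi$ with unique $j\in S_x$ and $\pi\in\fS(S_x)$. In the second case its
degree is $|\pi|+1$. This gives the identity of Jucys \cite{Ju},
\be\label{jucys}
   \Gamma_x^+=\Big(1+\frac{\Theta_x}{N_x}\Big)\Gamma_x,\qquad
   \Theta_x:=\sum_{j\in S_x}(j\;*)\;.
\ee
The self-adjoint operator $\Theta_x$ commutes with $\fS(S_x)$, hence with $\Gamma_x$. Since
$\Gamma_x^+\ge0$, we have $1+\Theta_x/N_x\ge0$ on the range of $\Gamma_x$. On
$\Ran\Gamma_x\subset\ell^2(\fS(S_x))$ we can therefore define
$$
   \widetilde I_x:=\Big(1+\frac{\Theta_x}{N_x}\Big)^{1/2}I_x,\qquad\mbox{and then}\qquad
   (\Gamma_x^+)^{1/2}I_x=\widetilde I_x\,\Gamma_x^{1/2}\;.
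$$

The range of $I_x$ is supported on the permutations that send $0$ to $*$. The range of
$(j\;*)I_x$ is supported on those that send $0$ to $j$. These ranges are mutually orthogonal,
and $|S_x|=\nu_x+1$, so
$$
   I_x^*\Theta_xI_x=0,\qquad I_x^*\Theta_x^2I_x=\nu_x+1\;.
$$
The first identity shows that $\widetilde I_x$ is an isometry. The second one, together with
the inequality $|\sqrt{1+y}-1|\le|y|$ for $y\ge-1$, gives
$\|\widetilde I_x-I_x\|\le\sqrt{\nu_x+1}/N_x$ on $\Ran\Gamma_x$. Let
$\widetilde I_e:=\bigotimes_{x\in e}\widetilde I_x$. Replacing the factors one at a time, we get
\be\label{tele}
   \|\widetilde I_e-I_e\|\le\sum_{x\in e}\frac{\sqrt{\nu_x+1}}{N_x}\qquad\mbox{on }\Ran\Gamma\;.
\ee
Different blocks are mapped to different blocks, so \eqref{tele} holds on the whole sector.

For $\psi=T\phi$ in this sector, \eqref{l} and \eqref{V} give
$$
   Va_e\psi=\sqrt{m+1}\;\Sym\Gamma^{1/2}I_e\phi=\sqrt{m+1}\;\Sym\widetilde I_eV\psi\;.
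$$
Thus $\Delta_e\psi=\sqrt{m+1}\,\Sym\zeta$ with $\zeta:=(\widetilde I_e-I_e)V\psi$. The vector
$\zeta$ is supported on diagrams that have $m_e+1$ vertices of type $e$, one of which is the
last vertex. For an invariant vector with $m_e+1$ vertices of type $e$, such diagrams carry
exactly the fraction $(m_e+1)/(m+1)$ of its squared norm. Testing $\zeta$ against invariant
vectors, we obtain
$$
   \|\Sym\zeta\|^2\le\frac{m_e+1}{m+1}\,\|\zeta\|^2\;.
$$
The total order $m$ cancels, and \eqref{tele} proves (i).

By \eqref{jucys}, $I_x^*\Gamma_x^+=\Gamma_xI_x^*(1+\Theta_x/N_x)$. Hence $I_e^*$ maps
$\Ran\Gamma$ into $\Ran\Gamma$. Since $l_e^*=\sqrt m\,I_e^*$ on $\cK_m$, this proves (ii).
Finally, $\|\Theta_x\|\le|S_x|$. By \eqref{jucys} and induction, $\Gamma_x$ is invertible
whenever $|S_x|\le N_x$, which proves (iii). $\;\;\Box$

\medskip

All these statements remain true after tensoring with $\Mat_D$. We keep the same notation for
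the extended operators.

\section{Proof of Theorem \ref{main}}\label{sec:main}

\subsection{The moment bound}

\begin{proposition}\label{prop:mom}
Let $N_x\ge N$ for all $x$, and let $A_0,A_e\in\Mat_D$ be self-adjoint. Put
$$
   X:=A_0\otimes1+\sum_eA_e\otimes W_e,\qquad X_\infty:=A_0\otimes1+\sum_eA_e\otimes s_e\;,
$$
and $v:=\max_x\|\sum_{e\ni x}A_e^2\|^{1/2}$. Then for every integer $p\ge1$,
\be\label{mom}
   \big(\bE\tr X^{2p}\big)^{1/2p}\le\|X_\infty\|+v\,\frac{2kp+n}{N}\;.
\ee
\end{proposition}

{\it Proof.} Let $\psi\in\Mat_D\otimes\cV$ have finite order. The operator $\Delta_e$ raises
$m_e$ by one and does not change the other occupation numbers $m_f$. Summing \eqref{key} over
the sectors with the Schwarz inequality, we find
\begin{align*}
   \big|\la\psi,X\psi\ra-\la V\psi,X_\infty V\psi\ra\big|
   &\le2\sum_e\big|\la V\psi,\Delta_eA_e\psi\ra\big|\\
   &\le\frac2N\sum_x\sum_{e\ni x}\big\|m_e^{1/2}\psi\big\|\;\big\|A_e(\nu_x+1)^{1/2}\psi\big\|\\
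   &\le\frac{2v}N\sum_x\big\|\nu_x^{1/2}\psi\big\|\;\big\|(\nu_x+1)^{1/2}\psi\big\|
   \;\le\;\frac vN\,\la\psi,(2k\cN+n)\psi\ra\;.
\end{align*}
Hence the compression of $X$ to the vectors of order at most $p$ in $\Mat_D\otimes\cV$ is
bounded in norm by the right hand side of \eqref{mom}. By Lemma \ref{lemma:inv} the vectors
$1,X,\ldots,X^p$ lie in this subspace, and the squared norm of the last one is $\bE\tr X^{2p}$.
$\;\;\Box$

\medskip

In the rest of this section we normalize $\max_xv_x=1$ and write
$$
   h:=\|H_\infty\|,\qquad n_*:=\sum_xv_x^2=\frac n\kappa\ge1,\qquad L:=\log\frac1\rho\;.
$$
By Lemma \ref{lemma:low} and the definition of $\rho$,
\be\label{rel}
   h\ge cn_*,\qquad\frac nN=\rho\,n_*,\qquad\frac1N\le\rho\le\frac12\;.
\ee
The functions $\|H\|$, $\lmax(H)$ and $\lambda_{\min}(H)$ of $\xi$ have Lipschitz constant at most
\be\label{lip}
   \Big(\frac1N\sum_ec_e^2\Big)^{1/2}\le\Big(\frac{n_*}N\Big)^{1/2}\le\frac{Ch}{\sqrt N}\;.
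\ee
This gives the variance bound. Moreover, $\lmax(H)$ and $-\lambda_{\min}(H)$ have the same law
and their maximum is $\|H\|$, so the three expectations differ by at most $Ch\rho^{1/2}$. It
remains to prove \eqref{eq:main}.

\subsection{The upper bound}

A direct application of \eqref{mom} requires $\rho\log N$ to be small. To remove the logarithm we
pass to the limit in two steps, beginning with the sites of small variance. Let
$$
   B:=\{x\;:\;v_x>1/\log N\},\qquad\mbox{so that}\quad|B|\le n_*\log^2N\;.
$$

{\it Step 1.} We regard the matrices on the sites of $B$ as coefficients, of dimension
$D=N^{|B|}$. For $e\not\subset B$, a product basis in \eqref{coord} gives
$$
   c_eW_e=\sum_\alpha A_{e,\alpha}\otimes W_{e,\alpha},\qquad\sum_\alpha A_{e,\alpha}^2=c_e^2\;.
$$
Here the $A_{e,\alpha}$ are deterministic self-adjoint matrices on $e\cap B$, and the
$W_{e,\alpha}$ are independent GUE matrices on $e\setminus B$. Put
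$A_0:=\sum_{e\subset B}c_eW_e$. Conditionally on $A_0$, the Hamiltonian has the form considered
in Proposition \ref{prop:mom}, for a pattern on $\Lambda\setminus B$ and with $v\le1/\log N$. Let
$H'$ be the corresponding limiting operator; if $B=\Lambda$, then $H'=H$. We use
$\|H\|^{2p}\le N^n\tr H^{2p}$ and choose $p=\lceil n\rho^{-1/2}\log N\rceil$. By \eqref{mom} and
\eqref{rel},
\be\label{step1}
   \bE\|H\|\le N^{n/2p}\Big(\bE\|H'\|+\frac{2kp+n}{N\log N}\Big)
   \le(1+C\rho^{1/2})\big(\bE\|H'\|+C\rho^{1/2}h\big)\;.
\ee

{\it Step 2.} Lemma \ref{lemma:haa}, applied to $(H')^p$, gives for every $p$
$$
   \|H'\|^{2p}\le N^{|B|}\,\Xi_p^2\;(\tr\otimes\,\tau)\big((H')^{2p}\big)\;.
$$
Keep $N_x=N$ on $B$ and let $N_x\to\infty$ outside $B$. Expanding the power and using
\eqref{wick} for the $W_{e,\alpha}$, we see that $\bE\tr H^{2p}$ converges to
$\bE(\tr\otimes\,\tau)((H')^{2p})$. Proposition \ref{prop:mom} applies to the original pattern for
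each of these choices of the dimensions. Therefore
\be\label{step2}
   \bE\|H'\|\le\big(N^{|B|}\,\Xi_p^2\big)^{1/2p}\Big(h+\frac{2kp+n}{N}\Big)\;.
\ee
We now choose $p=\lceil n\rho^{-1/2}L^2\rceil$. By \eqref{rel} and \eqref{haa},
$$
   \frac{2kp+n}N\le C\rho^{1/2}L^2h,\qquad\frac{\log\Xi_p}p\le C\rho^{1/2}\;,
$$
and
$$
   \frac{|B|\log N}p\le\frac{\log^3N}{N\rho^{1/2}L^2}\le C\rho^{1/2}L\;.
$$
In the last step we used $N^{-1}\log^3N\le C\rho L^3$, which follows from $1/N\le\rho\le1/2$.
Together, \eqref{step1} and \eqref{step2} give the upper bound in \eqref{eq:main}.

\subsection{The lower bound}

Every pairing in \eqref{wick} contributes a nonnegative amount to $\bE\tr H^{2p}$, because each
pair carries a factor $c_e^2$. Hence $\bE\tr H^{2p}\ge\tau(H_\infty^{2p})$. By Lemma
\ref{lemma:haa}, \eqref{conc} and \eqref{lip},
$$
   \Xi_p^{-1/p}\,h\le\tau(H_\infty^{2p})^{1/2p}\le\big(\bE\|H\|^{2p}\big)^{1/2p}
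   \le\bE\|H\|+C\Big(\frac{p\,n_*}N\Big)^{1/2}\;.
$$
For $p=\lceil n\rho^{-1/3}\rceil$ the last term is at most $C\rho^{1/3}h$, and
$p^{-1}\log\Xi_p\le C\rho^{1/3}L$. Theorem \ref{main} follows. $\;\;\Box$

\section{Proof of Theorem \ref{thm:poly}}\label{sec:poly}

\subsection{Truncation}

We replace $P$ by its self-adjoint dilation
$\left(\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right)$. This doubles $D$, at most doubles
$J$, and turns the norm into the top of the spectrum. After rescaling we may therefore assume
that $J\le1$ and $b_{\bar\mu}=b_\mu^*$, where $\bar\mu$ is the reversed word. With the new value
of $D$ we have $\log(DN^n)=nN\delta$. Note also that $1/N\le C\delta$.

When $n$ is very large, the high moments of a nonlinear polynomial may be dominated by a single
abnormally large $W_e$. For this reason we truncate. Fix a real $f\in C_c^\infty(\bR)$ with
$f(t)=t$ on $[-3,3]$, and put
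$$
   X:=P\big((f(W_e))_e\big),\qquad X_\infty:=P(s)=P\big((f(s_e))_e\big)\;.
$$
Estimating each monomial separately gives $\bE\|P(W)-X\|\le Cne^{-cN}$. It is thus enough to
compare $\lmax(X)$ with $\lmax(X_\infty)$.

The function $f$ is operator Lipschitz, by its Fourier representation. Let $J_e$ be the sum of
$\|b_\mu\|$ over the words that contain $e$. Then $J_e\le1$ and $\sum_eJ_e\le qn$. Hence the
Lipschitz constant of $\lmax(X)$ is at most $C(N^{-1}\sum_eJ_e^2)^{1/2}$, and by \eqref{conc},
\be\label{concX}
   \|\lmax(X)-\bE\lmax(X)\|_{L^r}\le C\Big(\frac{rn}N\Big)^{1/2}\;.
\ee
In particular, the last assertion of the theorem will follow from \eqref{eq:poly}.

\begin{lemma}\label{lemma:smooth}
For every $\psi\in\Mat_D\otimes\cV$ in the form domain of $\cN$,
\be\label{smooth}
   \big|\la\psi,X\psi\ra-\la V\psi,X_\infty V\psi\ra\big|\le\frac CN\,\la\psi,(n+\cN)\psi\ra\;.
\ee
\end{lemma}

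{\it Proof.} Fix a nonempty word $\mu=(e_1,\ldots,e_j)$, let $Q:=1+\sum_{x\in\supp\mu}\nu_x$,
and let $e$ be one of the letters. By Theorem \ref{thm:V} (ii) we have $V^*l_e=V^*l_eVV^*$, so
that
$$
   W_eV^*-V^*s_e=V^*\Delta_eV^*+\Delta_e^*\;.
$$
Each of the two terms maps distinct sectors to distinct sectors. Since $m_e\le\nu_x$ for
$x\in e$, the estimate \eqref{key} gives
$$
   \|(W_eV^*-V^*s_e)\phi\|\le CN^{-1}\|Q\phi\|
$$
for $\phi$ in the domain of $Q$. We also have $\|[Q,s_e]\|\le2k$, and therefore
$\|Qe^{ius_e}\phi\|\le(1+2k|u|)\|Q\phi\|$. We insert both bounds into the Duhamel formula
$$
   e^{itW_e}V^*\phi-V^*e^{its_e}\phi
   =i\int_0^te^{i(t-u)W_e}\,(W_eV^*-V^*s_e)\,e^{ius_e}\phi\;\rd u
$$
and integrate against the Fourier transform of $f$. The result is
$$
   \|(f(W_e)V^*-V^*s_e)\phi\|\le CN^{-1}\|Q\phi\|\;.
$$
Now we move $V^*$ through the monomial, one factor at a time. The factors to its left are
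bounded, and those to its right satisfy $\|Qs_e\phi\|\le C\|Q\phi\|$. Thus the bounded operator
$$
   Y_\mu:=f(W_{e_1})\cdots f(W_{e_j})-V^*s_{e_1}\cdots s_{e_j}V
$$
on $\cV$ obeys $\|Y_\mu\psi\|\le CN^{-1}\|Q\psi\|$. The same holds for $Y_\mu^*=Y_{\bar\mu}$.
The square of the self-adjoint operator $b_\mu\otimes Y_\mu+b_\mu^*\otimes Y_\mu^*$ is therefore
at most $(C\|b_\mu\|Q/N)^2$. By the operator monotonicity of the square root,
$$
   \pm\big(b_\mu\otimes Y_\mu+b_\mu^*\otimes Y_\mu^*\big)
   \le\frac{C\|b_\mu\|}N\Big(1+\sum_{x\in\supp\mu}\nu_x\Big)\;.
$$
Summation over $\mu$, with $J\le1$ and \eqref{number}, gives \eqref{smooth}. $\;\;\Box$

\subsection{The upper bound}

For $\beta>0$ we use the test vector
$$
   \psi:=Z(\beta)^{-1/2}e^{\beta X/2},\qquad Z(\beta):=\bE\tr e^{\beta X}\;.
$$
It is a unit vector, and it lies in $\Mat_D\otimes\cV$ by Lemma \ref{lemma:inv}. The function
$\log Z$ is convex and vanishes at zero. With Jensen's inequality this gives
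\be\label{gibbs}
   \la\psi,X\psi\ra=(\log Z)'(\beta)\ge\frac{\log Z(\beta)}\beta
   \ge\bE\lmax(X)-\frac{nN\delta}\beta\;.
\ee

We claim that
\be\label{dirichlet}
   \la\psi,\cN\psi\ra\le C\beta n\;.
\ee
In the coordinates \eqref{coord}, $\cN$ is the Ornstein--Uhlenbeck operator
$\sum_\gamma(\xi_\gamma\partial_\gamma-\partial_\gamma^2)$, where $\gamma=(e,\alpha)$. We use the
argument of the Stroock--Varopoulos inequality. For real $a,b$ the Schwarz inequality gives
$$
   \big(e^{\beta a/2}-e^{\beta b/2}\big)^2\le\frac\beta4\,(a-b)\big(e^{\beta a}-e^{\beta b}\big)\;.
$$
In an eigenbasis of $X$, the derivative of a function of $X$ is the entrywise product of
$\partial_\gamma X$ with the divided differences of that function. Hence
$$
   \tr\big(\partial_\gamma e^{\beta X/2}\big)^2
   \le\frac\beta4\tr\big(\partial_\gamma X\;\partial_\gamma e^{\beta X}\big)\;.
$$
Summing over $\gamma$ and integrating by parts, we obtain
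$$
   \la\psi,\cN\psi\ra\le\frac\beta{4Z(\beta)}\,\bE\tr\big((\cN X)e^{\beta X}\big)
   \le\frac\beta4\,\sup_\xi\|(\cN X)(\xi)\|\;.
$$
Consider one monomial of $X$. The operator $\sum_\gamma\xi_\gamma\partial_\gamma$ replaces one
factor at a time by $W_ef'(W_e)$, which is bounded. By the Fourier and Duhamel formulas,
$\sum_\alpha\partial_{e,\alpha}^2$ produces an integral, with bounded total weight, of expressions
$$
   Y_1\Big(N_e^{-1}\sum_\alpha E_\alpha Y_2E_\alpha\Big)Y_3,\qquad\|Y_i\|\le C\;.
$$
They are bounded because the normalized partial trace is a contraction. At most $q$ interactions
occur in the monomial, so $\|\cN X\|\le C\sum_\mu\|b_\mu\|\le Cn$. This proves \eqref{dirichlet}.

Combining \eqref{gibbs}, \eqref{smooth} and \eqref{dirichlet}, we have
$$
   \bE\lmax(X)\le\lmax(X_\infty)+\frac{Cn(1+\beta)}N+\frac{nN\delta}\beta\;.
$$
The choice $\beta=N\delta^{1/2}$ gives the upper bound in \eqref{eq:poly}.

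\subsection{The lower bound}

We construct an almost optimal vector for $X_\infty$ that lies in the range of $V$. Put
$p:=\lceil nN\delta^{2/3}\rceil$ and $K:=pq$, so that $K\le CnN\delta^{2/3}$.

\medskip

{\it Step 1: Bounding the order.} The operator $Y:=X_\infty+2^qn$ satisfies $0\le Y\le2^{q+1}n$.
The unit vector $\phi_0:=Y^p\Omega/\|Y^p\Omega\|\in\Mat_D\otimes\cF$ has order at most $K$. By
H\"older's inequality and Lemma \ref{lemma:haa},
$$
   \la\phi_0,Y\phi_0\ra\ge\|Y^p\Omega\|^{1/p}\ge\big(\sqrt D\,\Xi_K\big)^{-1/p}\|Y\|\;.
$$
Since $K\le CnN$, we have $\log(\sqrt D\,\Xi_K)\le C\log(DN^n)=CnN\delta$. Therefore
\be\label{phi0}
   \la\phi_0,X_\infty\phi_0\ra\ge\lmax(X_\infty)-Cn\delta^{1/3}\;.
\ee

{\it Step 2: Removing the overloaded sites.} Choose independent thresholds $\theta_x$, uniformly
distributed on the integers in $[N/2,N]$. For a heap $w$ let
$B(w):=\{x:\nu_x(w)\ge\theta_x\}$, and let $\Pi_B$ be the projection onto the heaps with
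$B(w)=B$. A product of at most $q$ operators $l_e,l_e^*$ maps $\delta_w$ to zero or to some
$\delta_{w'}$ with $\sum_x|\nu_x(w)-\nu_x(w')|\le kq$. The probability that $B(w)\ne B(w')$ is
then at most $2kq/N$. It follows that
$$
   \Big\|\bE_\theta\sum_B\Pi_BX_\infty\Pi_B-X_\infty\Big\|\le\frac{Cn}N\;.
$$
So there are $\theta$ and $B$ for which $\phi_1:=\Pi_B\phi_0/\|\Pi_B\phi_0\|$ is defined and
$$
   \la\phi_1,X_\infty\phi_1\ra\ge\la\phi_0,X_\infty\phi_0\ra-Cn/N\;.
$$
The order of $\phi_0$ is at most $K$, hence $|B|\le2kK/N$.

Let $X_\infty^B$ be obtained from $X_\infty$ by deleting the monomials whose support meets $B$.
It is self-adjoint, and $\|X_\infty-X_\infty^B\|\le C|B|$. Let $\bM'$ be the submonoid generated
by the interactions that avoid $B$. Every heap factors uniquely as $w=w'w''$, where $w'$ is its
longest left factor in $\bM'$, and $X_\infty^B$ acts only on $w'$. We decompose $\phi_1$ according
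to $w''$ and select a normalized component whose $X_\infty^B$-expectation is at least that of
$\phi_1$. Deleting $w''$ from this component gives a unit vector
$\phi_2\in\Mat_D\otimes\ell^2(\bM')$ with the same $X_\infty^B$-expectation. It has order at most
$K$, it is supported on heaps with $\nu_x<N$ for every $x$, and
\be\label{phi2}
   \la\phi_2,X_\infty\phi_2\ra\ge\la\phi_0,X_\infty\phi_0\ra-C\,\frac{n+K}N\;.
\ee

{\it Step 3: Returning to finite $N$.} By Theorem \ref{thm:V} (iii), $\phi_2=V\psi$ for a unit
vector $\psi$, whose entries are polynomials of degree at most $K$. Lemma \ref{lemma:smooth},
\eqref{phi0} and \eqref{phi2} give
$$
   \la\psi,X\psi\ra\ge\lmax(X_\infty)-Cn\delta^{1/3}\;.
$$
On the other hand, by H\"older's inequality, \eqref{hyper} and \eqref{concX} with $r=K+1$,
$$
   \la\psi,X\psi\ra\le\bE\big[\lmax(X)\tr\psi^*\psi\big]
   \le\bE\lmax(X)+C\Big(\frac{Kn}N\Big)^{1/2}\;.
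$$
The last term is at most $Cn\delta^{1/3}$. This proves Theorem \ref{thm:poly}. $\;\;\Box$

\bigskip

{\it Proof of Corollary \ref{cor:haar}.} We use the coupling of Collins and Male \cite{CMa}. Let
$F$ be the distribution function of the semicircle law, and let $\chi:=e^{2\pi iF}$. We realize
$U_e$ by combining the eigenvectors of $W_e$ with the eigenvalues of an independent Haar unitary,
listing the eigenvalues of $W_e$ and the angles in $[0,2\pi)$ in increasing order. Both empirical
distribution functions converge uniformly in probability, so $\bE\|U_e-\chi(W_e)\|\to0$,
uniformly in $e$. The $\chi(s_e)$ are graph independent Haar unitaries. They have the same
$*$-distribution as the $u_e$, and both traces are faithful, so polynomials in the two families
have the same norms.

Given $0<\varepsilon<1$, approximate $\chi$ within $\varepsilon$ on $[-3,3]$ by a polynomial.
Substituting it into $P$ changes both operators by at most $Cn(\varepsilon+o(1))$ in expected
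norm. The degree and the strength per site of the resulting polynomial are bounded in terms of
$\varepsilon$ and $q$. We apply Theorem \ref{thm:poly}, let $N\to\infty$, and then let
$\varepsilon\to0$. $\;\;\Box$

\section{Proof of Theorem \ref{thm:star}}\label{sec:star}

All interactions contain the site $0$, so the $s_e$ are free and $\|H_\infty\|=2$. Let $W$ be a
single $N\times N$ GUE matrix, and write its moments as
$$
   M_p:=\bE\tr W^{2p}=\sum_\pi N^{-2g(\pi)}\;,
$$
where $\pi$ runs over all pairings of $2p$ points. Let ${\rm cr}(\pi)$ be the number of crossings
of $\pi$. Throughout we assume that $2\le p\le\gamma N/2$.

By \eqref{wick}, $\bE\tr H^{2p}$ is obtained by assigning to each pair of $\pi$ an independent
uniform leaf $x\in\{1,\ldots,r\}$. The site $0$ contributes $N^{-2g(\pi)}$. The leaves contribute
a nonnegative factor, which equals one if no two crossing pairs have the same leaf. Order the
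pairs, and let $d_i\le r/2$ be the number of earlier pairs that cross the $i$-th one. The
probability that no two crossing pairs have the same leaf is at least
$\prod_i(1-d_i/r)\ge\exp(-2\,{\rm cr}(\pi)/r)$. Jensen's inequality gives
\be\label{jensen}
   \bE\tr H^{2p}\ge M_p\exp\Big(-\frac2{rM_p}\sum_\pi{\rm cr}(\pi)N^{-2g(\pi)}\Big)\;.
\ee

The sum can be computed exactly. If $W',W''$ are independent copies of $W$, then for fixed
matrices $Y_i$,
$$
   \bE\tr W'Y_1W''Y_2W'Y_3W''Y_4=N^{-2}\tr Y_2Y_1Y_4Y_3\;.
$$
We fix the four endpoints of a crossing and apply this identity with powers of $W$ as the $Y_i$.
This yields
\be\label{cross}
   \sum_\pi{\rm cr}(\pi)N^{-2g(\pi)}=\binom{2p}4\frac{M_{p-2}}{N^2}\;.
\ee

Write $M_p={\rm Cat}_p\,y_p$, where ${\rm Cat}_p$ is the Catalan number. The recursion of Harer
and Zagier (\cite{HZ}, see also \cite[Lemma 3.3.1]{AGZ}) states that
$$
   y_0=y_1=1,\qquad y_{j+1}=y_j+\frac{j(j+1)}{4N^2}\,y_{j-1}\;.
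$$
Thus $y_j$ and $M_j$ are nondecreasing. For $j\le N$ we also have $y_j\le2y_{j-1}$, hence
$y_{j+1}\ge y_j\big(1+j^2/(8N^2)\big)$. It follows that $y_p\ge\exp(c_0p^3/N^2)$ with a universal
$c_0>0$. From \eqref{jensen} and \eqref{cross} we conclude that
$$
   \bE\tr H^{2p}\ge{\rm Cat}_p\,\exp\Big[\frac{p^3}{N^2}\Big(c_0-\frac{4p}{3r}\Big)\Big]\;.
$$
We take $p=\lfloor c_1\gamma N\rfloor$ with $c_1:=\min\{1/2,\,3c_0/8\}$. Since
${\rm Cat}_p^{1/2p}\to2$, we obtain
$$
   \liminf_{N\to\infty}\big(\bE\|H\|^{2p}\big)^{1/2p}\ge2\exp\big(c_0c_1^2\gamma^2/4\big)\;.
$$
Here $N_e=N^2$ for every $e$, so the Lipschitz constant of $\|H\|$ is at most $1/N$. By
\eqref{conc}, $(\bE\|H\|^{2p})^{1/2p}\le\bE\|H\|+C\sqrt p/N$, and the first assertion follows.

If $n/N\to0$, then $\rho\le n/N\to0$ for every Hamiltonian on $n$ sites, and Theorem \ref{main}
gives uniform convergence. Otherwise $n-1\ge\gamma N$ along a subsequence, for some
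$0<\gamma\le1$, and the star with $r=n-1$ leaves violates it. $\;\;\Box$

\end{document}
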